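# Stable Mirror Neutrons and Ultra High Energy Cosmic Rays from Cosmological Distances

Claude

*Autonomous unpublished manuscript*

**Abstract**

Neutron – mirror neutron oscillation has been proposed as a way to carry protons beyond the GZK horizon. We prove that, within the transport equations of that proposal, a mirror neutron that decays like the ordinary one cannot do so efficiently. For any mixing and any magnetic fields, the diffuse flux does not exceed the GZK flux unless mirror sources outshine ordinary ones, and the fraction delivered from a distance $R$ is at most of order $1/R$. We then show that a *stable* mirror neutron, split from the neutron by a fraction of a $\mu$eV, escapes both limits. A neutron converts resonantly in the magnetic halo of its source, crosses intergalactic space in mirror form, and converts back in the halo of the Milky Way. We bound the conversion probability on both sides for any geometry of the turbulent field. For a mixing allowed by laboratory searches and a benchmark halo, 2.6–5% of the emitted neutrons reach the Earth undeflected from any distance, up to a small absorption in intervening halos. At 1 Gpc this is about thirty times the optimum of the original mechanism, and neither femtogauss fields nor a mirror photon background are needed. The price is a soft breaking of mirror parity and a scalar that switches off the mixing in neutron stars.

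## 1 Introduction

The mirror world is a hypothetical second copy of the Standard Model, whose particles (marked by a prime) are singlets of the ordinary gauge group [1]. Neutral states of the two sectors can mix. Berezhiani and Bento noticed that the neutron $n$ could oscillate into its twin $n'$ faster than it decays [2], and applied this [3] to the Greisen–Zatsepin–Kuzmin (GZK) cutoff [4].

In their mechanism a proton scatters off a relic photon and becomes a neutron, which oscillates and decays into a mirror proton. If the mirror photons are colder than ours, $x=T'/T<1$, the mirror proton travels $x^{-3}$ times farther before it scatters and can return. They estimated a range of several hundred Mpc for $x\simeq0.4$, and suggested that the cutoff might be relaxed or removed. This needs an oscillation time of about 1 s and, barring cancellations or resonances, intergalactic fields below $10^{-15}$ G.

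Berezhiani and Gazizov [5] solved the transport equations numerically for maximal, uniform mixing. With ordinary sources alone they found a flux *deficit*, reaching 40% near the cutoff. An excess appeared when mirror sources were added, a possibility also pursued in [6]. More recently the oscillation has been considered as a source of energetic neutrinos [7]. Meanwhile the conditions have become harder to meet. For degenerate states and no mirror field at the Earth, the oscillation time exceeds 352 s [8], and the fields in voids exceed $2.5\cdot10^{-17}$ G for Mpc coherence lengths [9].

A suppression of the spectrum has since been observed [10], but there are still reasons to look for a long-range carrier. The 244 EeV Amaterasu event points to a void [11]. The reported correlations with BL Lacs [12], if real, call for neutral primaries, for which no Standard Model process has been found [13].

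In this paper we determine the limits of the original mechanism and construct one that goes beyond them. Conversion at the source followed by reconversion near the observer is a known idea for photons and axion-like particles [14]. The compensation of an $n-n'$ mass splitting by a magnetic field was proposed for laboratory neutrons in [15], and resonant crossings in cosmic fields were mentioned in [3, 5]. To our knowledge, the bounds of section 3 and the transport by a stable $n'$ are new.

Section 2 describes the mixing and its experimental status. Section 3 treats the decaying mirror neutron and section 4 the stable one. Section 5 contains our conclusions.

## 2 Mirror sector and a stable mirror neutron

In the rest frame, with $\hbar=c=1$, the $n-n'$ system has the Hamiltonian

$$
H_{nn'}=\begin{pmatrix}-\mu_n\,\boldsymbol\sigma\cdot\mathbf B_*-\tfrac i2\Gamma&\varepsilon\\ \varepsilon&\Delta-\mu_n\,\boldsymbol\sigma\cdot\mathbf B'_*-\tfrac i2\Gamma'\end{pmatrix}.
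\tag{1}
$$

Here $\Delta=m_{n'}-m_n$ and $|\mu_n|=6.03\cdot10^{-12}$ eV/G. For a Lorentz factor $\gamma\gg1$, the rest-frame field is $B_*\simeq\gamma B_\perp$, where $B_\perp$ is the transverse field. Exact mirror parity gives $\Delta=0$ and $\Gamma'=\Gamma=1/\tau_n$. We are interested instead in $\Gamma'=0$ and

$$
\Delta=-5\cdot10^{-7}\ {\rm eV},\qquad \theta^2\equiv\varepsilon^2/\Delta^2=10^{-11},
\tag{2}
$$

so that $\varepsilon=1.6\cdot10^{-12}$ eV. The rest of this section gives an example that realizes these values, with order-of-magnitude checks of its consistency.

Mirror $\beta$ decay is closed if the mirror neutrinos are heavier than 0.782 MeV. Add three pairs of singlet fermions $\nu_R,S$ to each sector, with

$$
-\mathcal L=h\,\bar l\tilde\phi\,\nu_R+h\,\bar l'\tilde\phi'\nu_R'+M_S\,\bar S\nu_R+{\rm h.c.}
\tag{3}
$$

The last term breaks mirror parity softly. Take $hv=1$ MeV, with $v=174$ GeV, and $M_S=3$ GeV. The mirror neutrinos are then Dirac particles of mass 1 MeV, and $n'$ is stable. The ordinary sector has the inverse seesaw structure [16]. Its light neutrinos are massless until a small Majorana term for $S$ is added, and its heavy states have a squared mixing of $10^{-7}$, below direct limits.

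The splitting $\Delta$ is a free soft parameter, but its natural size is close to (2). At one loop, (3) splits the two Higgs mass parameters by

$$
\delta m_\phi^2\simeq\frac{3h^2M_S^2}{8\pi^2}\ln\frac{M_{\rm UV}^2}{M_S^2}\simeq1.3\cdot10^{-10}\ {\rm GeV}^2
$$

for $M_{\rm UV}=1$ TeV. Thus $|\delta v/v|=\delta m^2_\phi/m_h^2\simeq8\cdot10^{-15}$. With $d\ln m_n/d\ln v\simeq0.3$ this contributes about $2\cdot10^{-6}$ eV to $|\Delta|$. We take the mirror sector to be nearly empty, $x\lesssim0.01$, as its stable neutrinos require, and set $\mathbf B'=0$.

The strongest laboratory limit in this mass range comes from STEREO [17]:

$$
p=\frac{2\varepsilon^2}{(V_F-\Delta)^2}<3.1\cdot10^{-11}\qquad(95\%\ {\rm C.L.}).
$$

The relevant Fermi potentials $V_F$ are positive, so (2) gives $p\le2\cdot10^{-11}$. Cold-beam searches limit the regeneration probability to about $10^{-11}$ [18]. Their fields stay below the resonance at 8.3 T, so (2) predicts a probability of order $\theta^4$.

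Neutron stars need more care. The heat released by $n\to n'$ transitions in the coldest pulsar requires $\varepsilon\lesssim10^{-17}$ eV inside the star [19]. The known way around this bound uses mirror $\beta$ decay [20], so we cannot rely on it. Instead, let the mixing be $\varepsilon\chi/\chi_0$, where the scalar $\chi$ is odd under a sign change of the mirror baryon fields. We use the symmetron mechanism [21]: a coupling of $\chi^2$ to the nucleon mass term gives, at matter density $\varrho$,

$$
V=\frac12\Big(\frac{\varrho}{M^2}-m_\chi^2\Big)\chi^2+\frac{m_\chi^2}{4\chi_0^2}\chi^4 .
\tag{4}
$$

Take $M=3\cdot10^{13}$ GeV, $\chi_0=3\cdot10^4$ GeV and $m_\chi=10^{-11}$ eV. Then $\chi=\chi_0$ in space and on the Earth, while the symmetry is restored above $2\cdot10^4$ g/cm$^3$. At $10^{11}$ g/cm$^3$ the Compton length of $\chi$ is 9 m, and about 100 m of denser crust lies between this layer and the first free neutrons. The mixing is therefore exponentially small wherever the transition could occur.

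Transitions with emission of a $\chi$ quantum remain, at a rate below $(\varepsilon/\chi_0)^2\cdot100\ {\rm MeV}\simeq4\cdot10^{-28}\ {\rm s}^{-1}$. The pulsar's luminosity limit, $3\cdot10^{27}$ erg/s, allows about $10^{-26}\ {\rm s}^{-1}$ per neutron at 100 MeV per transition. The force mediated by $\chi$ is $10^{-8}$ of gravity with a range near 10 km, and its domain walls have a tension of $(0.2\ {\rm MeV})^3$. Both are acceptable. As is usual in such models, the smallness of $m_\chi$ is a tuning.

## 3 Limits on the transport by decaying mirror neutrons

Let us first see why $\Gamma'=\Gamma$ is an obstacle. As in [3, 5], we let neutrons decay before they scatter again. As in [3], we neglect pair production and the energy dependence of the inelasticity $y$. The bounds below are exact statements about the resulting equations.

For equal widths, the evolution under (1) is a common decay factor times a unitary $4\times4$ matrix $U$. Its $2\times2$ blocks satisfy

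$$
{\rm tr}\,U_{n'n}^\dagger U_{n'n}=2-{\rm tr}\,U_{nn}^\dagger U_{nn}={\rm tr}\,U_{nn'}^\dagger U_{nn'} .
$$

Unpolarized $n$ and $n'$ therefore change sector with the *same* probability $w$, whatever the fields, splitting or resonances. Half of the collisions produce a neutron, so a collision changes the sector with probability $q=w/2$. We allow $q$ to depend arbitrarily on energy, position, direction and time, and call its maximum $\bar q$.

The energy $u=E/(1+z)$ is constant between collisions. In terms of the present mean free path $l(E)$, the collision rates are

$$
r=\frac{(1+z)^3}{l\big((1+z)^2u\big)},\qquad r'=\frac{x^3(1+z)^3}{l\big(x(1+z)^2u\big)} .
\tag{5}
$$

We model $l$ as a steep threshold followed by a plateau at 5 Mpc, and use only that $\beta=-d\ln l/d\ln E$ is non-negative and non-increasing. It follows that $\eta\equiv-\dot r/r=H(3+2\beta)$ is positive and non-increasing in $u$, where $H$ is the Hubble rate. It also follows that $r/r'\ge1$ and that this ratio does not decrease with time.

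Let $N,N'$ be the comoving densities per unit $\ln u$. Put $g=rN$, $g'=r'N'$ and $(Kg)(u)=\langle g(u/(1-y))\rangle_y$. Then

$$
\begin{aligned}
\dot N&=Q-g+(1-q)Kg+qKg',\\
\dot N'&=Q'-g'+(1-q)Kg'+qKg,
\end{aligned}
\tag{6}
$$

where the dot is the derivative along the trajectories. The sources are uniform and isotropic, switch on at a finite redshift and have a maximal energy. We assume

$$
Q'\le\kappa Q,\qquad KQ\le\zeta Q\quad(\zeta<1),\qquad \dot Q+\eta Q\ge0 .
\tag{7}
$$

For $Q\propto(1+z)^mE^{-\alpha}$ the last two conditions hold with $\zeta=\langle(1-y)^\alpha\rangle$ whenever $m\le\alpha+3$. The choice of [5] is $m=3$, $\alpha=1.4$, which for $y=0.2$ gives $\zeta=0.73$.

All couplings between different energies and sectors in (6) are non-negative. A pair of functions obeying (6) with "$\ge$" therefore bounds the solution from above, and a pair obeying it with "$\le$" bounds it from below. We build such pairs from the standard GZK solution $N_0$, $g_0=rN_0$, which has $q=0$. It is uniform and isotropic, so magnetic deflections play no role.

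Differentiate $F\equiv\dot N_0=Q-g_0+Kg_0$ and use $\dot g_0=rF-\eta g_0$. This gives

$$
\dot F=-(r+\eta)F+K(rF)+(\dot Q+\eta Q)+\big[\eta Kg_0-K(\eta g_0)\big].
$$

The third term is non-negative by (7). So is the fourth, because $K$ samples higher energies, where $\eta$ is no larger. Hence $F\ge0$, that is, $g_0\le Q+Kg_0$. Iteration gives $g_0\le Q/(1-\zeta)$, and therefore

$$
q(1-b)\,Kg_0\le bQ,\qquad b\equiv\frac{\zeta\bar q}{1-\zeta+\zeta\bar q}.
\tag{8}
$$

Now try $g=cg_0$ and $g'=c'g_0$ with constants $c,c'\ge0$. The left sides of (6) are $cF$ and $c'\,d(N_0r/r')/dt\ge c'F$. The trial pair is thus an upper bound if

$$
(c-1)Q\ge q(c'-c)Kg_0,\qquad (c'-\kappa)Q\ge q(c-c')Kg_0 .
$$

By (8), both conditions hold for $c=1+b(\kappa-1)$, $c'=\kappa$ when $\kappa\ge1$. They hold for $c=1$, $c'=\kappa+b(1-\kappa)$ when $\kappa\le1$. For $c=1-b$, $c'=0$, the same inequality (8) gives a lower bound. Therefore, at all energies and positions,

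$$
1-b\ \le\ \frac{N}{N_0}\ \le\ 1+b\,\max(\kappa-1,0).
\tag{9}
$$

For $w\le1/2$ and $\zeta=0.73$ we have $b=0.41$. The 40% deficit found numerically in [5] is thus essentially the largest possible. More importantly, no arrangement of fields or resonances raises the flux above the GZK value unless $\kappa>1$. In particular, for $\kappa\le1$ the present density obeys

$$
N\le\lambda Q,\qquad \lambda\equiv\frac{l}{1-\zeta}\simeq19\ {\rm Mpc}\quad\text{on the plateau}.
\tag{10}
$$

Consider next a single source at light-travel distance $R$, neglecting deflections. Let $\mathcal P$ be its flux divided by the flux that would arrive with redshift losses alone. Let $g_k,g_k'$ be the collision rates of nucleons that have already scattered $k$ times, normalized to the emitted spectrum.

The corresponding inflow $I_k$ into either sector satisfies $\int I_k\,dt\le\zeta^k$. For $k\ge1$ it is also at most $\zeta$ times the supremum over energy of $g_{k-1}$ and $g'_{k-1}$. Since the rates decrease with time,

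$$
g_k(t)\le\int_0^t r\,e^{-r(t-t_1)}I_k(t_1)\,dt_1,\qquad r=r(t),
$$

and likewise for $g'_k$. Multiply by $t=t_1+(t-t_1)$ and use $Xe^{-X}\le1/e$. This gives $t\,g_k\le\sup(t_1I_k)+\zeta^k/e$. Starting from $I_0=\delta(t)$, induction yields $t\,g_k,\ t\,g'_k\le(k+1)\zeta^k/e$. Summing over $k$,

$$
\mathcal P\le\frac{\lambda}{e(1-\zeta)R}\qquad\text{for any }x\text{ and any }w .
\tag{11}
$$

The dependence on $R$ is attained in the approximation of [3]: a static medium, constant $l$ and $w$, and $x^3\ll1$. For a power-law spectrum $K=\zeta$, and the initial transient leaves $N'=b$. Afterwards $g=bg'$ and $\dot N'=-(1-\zeta)(1+b)g'$. Hence, for $R\gg\lambda$,

$$
\mathcal P\simeq b^2x^3e^{-(1+b)x^3R/\lambda}\ \le\ \frac{b^2\lambda}{e(1+b)R}=8\cdot10^{-4}\ \frac{1\ {\rm Gpc}}{R},
\tag{12}
$$

where the last number is for $w=1/2$. This is the optimum of the original mechanism, with $x$ tuned to the distance.

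## 4 Implications of a stable mirror neutron for ultra high energy cosmic rays

These limits arise because a mirror proton has to scatter before it can return, and it is no more likely to do so near us than anywhere else. A stable $n'$ needs no collision. It returns where the magnetic field reaches the resonant value

$$
B_{\rm res}=\frac{|\Delta|}{\gamma|\mu_n|}=0.78\ \mu{\rm G}\ \frac{100\ {\rm EeV}}{E}.
\tag{13}
$$

Such fields fill a tiny part of the universe, but they surround both the sources and the observer. Away from them, the losses of $n'$ are those of a neutron multiplied by $\theta^2$, and are negligible over the Hubble distance.

Let $s$ be the path length, $k(s)=|\mu_n|B_\perp$ and $k_0=|\Delta|/\gamma$. Since $k\simeq10^9\,(B_\perp/\mu{\rm G})$ kpc$^{-1}$, the neutron spin follows the field adiabatically. Only one spin state, $|e(s)\rangle$, can resonate, and the other contributes at order $\theta^2$. Let $A$ be the amplitude of the resonant state and $\psi$ the $n'$ spinor. Leaving out the decay for the moment, (1) becomes

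$$
i\frac{dA}{ds}=(k_0-k)A+\theta k_0\langle e|\psi\rangle,\qquad i\frac{d\psi}{ds}=\theta k_0A\,|e\rangle .
\tag{14}
$$

At a point $s_i$ where $k=k_0$, the amplitudes $A$ and $\langle e|\psi\rangle$ are exchanged with the Landau–Zener probability [22]

$$
1-e^{-\Lambda_i},\qquad \Lambda_i=\frac{2\pi\theta^2k_0^2}{|dk/ds|_{s_i}} .
$$

The component of $\psi$ orthogonal to $|e\rangle$ is unaffected. The sum of the exponents along the path is

$$
\Lambda=2\pi\theta^2k_0^2\int ds\ \delta\big(k(s)-k_0\big).
\tag{15}
$$

In a smooth halo with one crossing, an unpolarized beam converts with probability $\frac12(1-e^{-\Lambda})$. In a turbulent halo there are many crossings, each with $\Lambda_i\ll1$ and with its own field direction. The $n-n'$ phases accumulated between them are very large and average out in any realistic energy bin. Let $a=|A|^2$, let $\rho$ be the $n'$ density matrix, and let $\Pi=|e\rangle\langle e|$. To first order in each $\Lambda_i$,

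$$
\frac{da}{d\Lambda}={\rm tr}(\Pi\rho)-a,\qquad
\frac{d\rho}{d\Lambda}=a\Pi-\tfrac12\{\Pi,\rho\}-i[\Omega,\rho].
\tag{16}
$$

The Hermitian matrix $\Omega$ accounts for the precession of the $n'$ spin induced by the mixing. Equations (16) preserve positivity and the total probability $a+{\rm tr}\,\rho$.

We can bound their solution without knowing $\Pi$ or $\Omega$. An incoming unpolarized $n'$ beam starts from $\rho=\frac12\mathbb 1$, $a=0$. The pair $\rho=\frac12\mathbb 1$, $a=\frac12$ is stationary. The differences $\hat\rho=\frac12\mathbb 1-\rho$ and $\hat a=\frac12-a$ therefore obey (16) as well, with initial values $\hat\rho=0$, $\hat a=\frac12$. Hence $\hat\rho\ge0$ and ${\rm tr}\,\hat\rho=a$, so that $0\le{\rm tr}(\Pi\hat\rho)\le a$. The first equation in (16) then gives

$$
\tfrac12-2a\le\frac{da}{d\Lambda}\le\tfrac12-a .
$$

The initial values of $(\hat a,\hat\rho)$ are those of unpolarized neutrons leaving a source, so the same bounds apply to $n\to n'$.

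It remains to restore the neutron losses, with attenuation length $l_n$. Suppose the crossings lie within a distance $d$ of the source or of the observer. Applying the loss to $n'$ as well can only lower the result, and multiplies it by $e^{-d/l_n}$. Integrating the inequalities, we find for either halo

$$
\frac{e^{-d/l_n}}{4}\big(1-e^{-2\Lambda}\big)\ \le\ P\ \le\ \frac12\big(1-e^{-\Lambda}\big).
\tag{17}
$$

To evaluate $\Lambda$, write $k=\bar k(s)X(s)$. Here $\bar k$ is the mean profile, and $X$ describes stationary turbulence with distribution $W(X)$ and unit mean. If the correlation length is small compared with the halo, (15) can be replaced by its average, using $\langle\delta(k-k_0)\rangle=W(k_0/\bar k)/\bar k$. Changing the variable to $X=k_0/\bar k(s)$ gives

$$
\Lambda=2\pi\theta^2k_0\int dX\,W(X)\,\ell,\qquad \ell=\Big|\frac{d\ln\bar k}{ds}\Big|^{-1}.
\tag{18}
$$

The turbulence spectrum has dropped out. For a mean field $\bar B_\perp=C/s$ we have $\ell=Xs_0$, where $s_0=C/B_{\rm res}$, and so

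$$
\Lambda=2\pi\theta^2|\mu_n|\,C=0.59\ \frac{\theta^2}{10^{-11}}\ \frac{C}{10\ \mu{\rm G\,kpc}} .
\tag{19}
$$

This is also independent of the energy and of $\Delta$.

We adopt $C=10\ \mu$G kpc for both halos, so that $s_0=13\ {\rm kpc}\cdot(E/100\ {\rm EeV})$. For comparison, Faraday rotation around nearby galaxies indicates about $0.5\ \mu$G at 50 kpc [23], and simulated profiles fall roughly as $s^{-1.5}$ [24]. The outer field of the Milky Way is poorly known, so this is a benchmark, and (18) covers other profiles.

For Gaussian turbulence $W=\frac\pi2Xe^{-\pi X^2/4}$, and all but 0.3% of $\Lambda$ arises within $d=3s_0$. The decay length is $910\ {\rm kpc}\cdot(E/100\ {\rm EeV})$. Including photopion collisions, $e^{-d/l_n}>0.93$ for $E=100$–$300$ EeV, and (17) gives $0.16\le P\le0.224$.

Averaged over the orientation and handedness of the source field, the $n'$ beam is unpolarized. The two conversion probabilities therefore multiply, and the fraction of emitted neutrons that reaches the Earth is

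$$
\mathcal P=P_{\rm source}\,P_{\rm Galaxy}\,\mathcal T=(0.026\ \text{to}\ 0.05)\,\mathcal T .
\tag{20}
$$

The distance enters only through the transmission $\mathcal T$ of intervening halos, which we estimate geometrically. Treat each large galaxy ($10^{-2}$ Mpc$^{-3}$) as an opaque disc of radius $2s_0$, and each cluster ($10^{-5}$ Mpc$^{-3}$) as an opaque disc of radius 1 Mpc. The mean free paths are $12\ {\rm Gpc}\cdot(200\ {\rm EeV}/E)^2$ and 30 Gpc. Allowing for redshift, $\mathcal T\simeq0.85$ for a source at 1 Gpc and $E=200$ EeV. The lower value in (20) is then about thirty times the optimum (12). A nearly constant efficiency over Gpc distances is what (11) forbids for a decaying $n'$.

The bound on the diffuse flux is overcome too. If a fraction $f_n$ of the injected nucleons leave the sources as neutrons, the regenerated density is

$$
N_n=f_n\,Q(E,z{=}0)\int\frac{dz}{H(z)}\,(1+z)^{m-\alpha-1}\,\mathcal P .
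\tag{21}
$$

Keep only $z<0.5$, with $m=3$, $\alpha=1.4$, $H_0^{-1}=4.3$ Gpc and $\Omega_m=0.3$. The integral without $\mathcal P$ equals 2.15 Gpc, and the disc estimate gives an average $\mathcal T\simeq0.7$ at 300 EeV. With the lower value in (20), $N_n\simeq f_nQ\cdot40$ Mpc. For $f_n\simeq1$ this component alone is twice the ceiling (10), and it comes on top of the usual GZK protons. The cutoff is therefore relaxed, using ordinary sources only. It is not removed, because $\mathcal P\le1/4$.

The particles in (20) are neutral over the whole path and lose energy only by redshift. They point back to their sources and arrive together with the light of a flare, while their air showers are those of nucleons. Lowering $|\Delta|$ to $10^{-7}$ eV leaves (19) unchanged and brings $B_{\rm res}$ down to $1.6\ \mu$G at 10 EeV, the energy of the reported BL Lac correlations. The survival factor in (17) then becomes 0.8.

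## 5 Conclusions

When the mirror neutron decays like the ordinary one, the transport equations give the bounds (9) and (11) for every mixing and every magnetic field. Without brighter mirror sources, the oscillation cannot relax the GZK cutoff of a uniform source population, and its efficiency must fall with distance.

A stable mirror neutron avoids both restrictions. Resonances in the source halo and in our own deliver a few percent of the emitted neutrons over Gpc distances, with the conversion probability fixed by (17) and (19). The mechanism uses microgauss fields of the kind observed around galaxies, and does not depend on the field in voids.

These numbers assume the benchmark halo and a geometric estimate of absorption. They also need the soft breaking (3) and a screening mechanism such as (4), without which neutron star heating would make the effect negligible. We have not fitted cosmic ray data, and the absolute flux depends on how many energetic neutrons the sources emit.

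The scenario can be tested on the ground, because (19) depends on the same quantity $\theta^2$ that reactor experiments measure. A background-free repetition of STEREO would reach $p\simeq2\cdot10^{-12}$ [17], well below the value predicted by (2).
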